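\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{testing}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sth}{\mathbb{S}^3}
\newcommand{\bd}{\partial}

\title{Bi-twist manifolds, twisted doubles, and two-bridge knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cannon, Floyd, Lambert, Parry, and Purcell proved that certain bi-twisted face-pairings of the $3$-ball produce the $3$-sphere, and that the axis of the ball becomes a two-bridge knot whose continued fraction is read from the multipliers. We give a short proof, starting from the definition of the face-pairing. The quotient is a twisted double of a half-space with concentric tunnels. In this position each multiplier acts in its own spherical shell, where it twists two of four strands.
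\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

When a face-pairing of a ball yields $\Sth$ and carries the axis of the ball to a knot, unwinding the ball about its axis yields face-pairings for the branched cyclic covers of that knot. Cannon, Floyd, Lambert, Parry, and Purcell \cite{CFLPP} found such a face-pairing for every two-bridge knot, using the bi-twist construction of \cite{CFP4}. Their main theorem identifies the quotient and the knot.

Their proof starts from the surgery theorem of \cite{CFP3,CFP4}, which supplies a link with $3k+3$ components for a ball with $k+1$ face pairs. They locate the axis in the complement of this link and then dismantle the link by an induction, following the knot and the changing coefficients through a sequence of diagrams. In this paper we give a proof that is simpler in three respects.

First, it uses no theorem about bi-twist manifolds. The gluing rule, stickers included, turns out to be the usual rule for drawing a Dehn twist by smoothing crossings. Hence the quotient, together with its knot, is a twisted double of a handlebody containing an arc.

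Second, the link and the induction disappear. We draw the handlebody as a half-space with concentric tunnels and double it in its boundary plane. The multipliers then act in disjoint shells, and the knot appears already in standard two-bridge form. The only surgery move needed is the removal of an unknotted circle with coefficient $\pm1$.

Third, there are no separate cases for zero multipliers or for the trefoil and figure-eight knots.

\subsection{The face-pairing and the theorem}\label{sec-model}

Let $B$ be the unit ball, with poles $N$ and $S$, and let $\epsilon$ be reflection in the equatorial plane. Fix $k\ge0$. Let $\lambda_0$ be the equator, and let $\lambda_1,\dots,\lambda_k$ be latitudinal circles in the northern hemisphere, listed northward. The graph $\Gamma\subset\bd B$ consists of these circles, their mirror images, and one longitude from $N$ to $S$. The circles cut the northern half of the longitude into edges $\mu_0,\dots,\mu_k$, also listed northward.

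The reflection pairs each of the $k+1$ northern faces with a southern face. An edge and its mirror image form an \emph{edge cycle} $c$. Thus $|c|=1$ for the equator and $|c|=2$ otherwise. Each cycle receives a \emph{multiplier} $m(c)$. The cycle of $\lambda_i$ receives $\ell_i=\pm1$, and the cycle of $\mu_i$ receives an arbitrary integer $m_i$. (This is the notation of \cite[Section~4.2]{CFLPP}.)

The bi-twist construction, recalled in Section~\ref{sec-rule}, turns these data into a quotient $M=M(\epsilon,m)$ of $B$. Let $K\subset M$ be the image of the north--south axis. We prove the following, which is \cite[Theorem~4.2]{CFLPP}.

\begin{named}{Theorem~\ref{thm-main}}
There is a homeomorphism from $M(\epsilon,m)$ to $\Sth$ that carries $K$ to the numerator closure of the rational tangle $T(a/b)$, where
\[
\frac ab=2\ell_0+\cfrac{1}{2m_0+\cfrac{1}{\ddots+\cfrac{1}{2\ell_k+\cfrac{1}{2m_k}}}}\,.
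\]
\end{named}

\begin{remark}
The continued fraction is evaluated in $\mathbb Q\cup\{\infty\}$, with $1/0=\infty$ and $1/\infty=0$. Any of the $m_i$ may vanish, so the unknot can occur.
\end{remark}

\subsection{Organization}
Section~\ref{sec-rule} states the gluing rule. In Section~\ref{sec-double} we show that $(M,K)$ is a twisted double and put the handlebody in position. The theorem is proved in Section~\ref{sec-twobridge}. Section~\ref{sec-history} describes the earlier work from which we have borrowed.

\section{Bi-twisted face-pairing: the rule at a corner}\label{sec-rule}

We follow \cite[Section~3]{CFP4} and \cite[Sections~1.1 and~2]{CFLPP}. Collapse each edge with multiplier $0$ to a point. Divide each remaining edge into $|c|\,|m(c)|$ subedges, symmetrically under $\epsilon$, where $c$ is its cycle. A subedge is \emph{positive} or \emph{negative} according to the sign of $m(c)$. Direct the boundary of every face clockwise, as seen from outside $B$. At each corner where a negative subedge is followed by a positive one, insert a \emph{sticker}, that is, a short new edge pointing into the face.

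Let $f$ be a northern face and let $f'=\epsilon(f)$. List the subedges met in one circuit of $f$ as $s_1,\dots,s_n$, with indices modulo $n$. Stickers are omitted from the list, and a longitudinal subedge is listed twice, once for each of its sides. Put $s_p'=\epsilon(s_p)$.

To glue $f$ to $f'$, slide each positive subedge one step forward and each negative subedge one step backward, and then reflect. The stickers absorb the conflicts. Explicitly, the corner between $s_p$ and $s_{p+1}$ accounts for the following identifications.
\begin{equation}\label{eq-rule}
\begin{array}{cc|l}
s_p&s_{p+1}&\\ \hline
+&+&s_p\text{ is glued to }s'_{p+1}\\
-&-&s_{p+1}\text{ is glued to }s'_p\\
+&-&s_p,\ s_{p+1}\text{ are glued to the two sides of the sticker in }f'\\
-&+&\text{the two sides of the sticker in }f\text{ are glued to }s'_p,\ s'_{p+1}
\end{array}
\end{equation}
The gluing is linear on subedges and stickers, reverses the boundary direction, and extends over the face by coning. Doing this for every northern face gives $M$.

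\begin{example}\label{ex-trefoil}
Take $k=0$ and $m_0=1$. The northern face has the equator $s_1$, two subedges $s_2,s_3$ leading up to $N$, and their other sides $s_4,s_5$ leading back. If $\ell_0=1$, each $s_p$ is glued to $s'_{p+1}$. If $\ell_0=-1$, this remains so for $p=2,3,4$, while $s_5,s_1$ fold onto the southern sticker and the northern sticker opens onto $s'_1,s'_2$. These are the pairings $\epsilon_+$ and $\epsilon_-$ of \cite[Section~2]{CFLPP}.
\end{example}

\section{Twisted doubles and concentric tunnels}\label{sec-double}

\subsection{The twisted double}

Let $U$ be an $\epsilon$-invariant regular neighborhood of $\Gamma$ in $B$, and let $B_0$ be the closure of $B\smallsetminus U$. The ball $B_0$ meets the axis in an unknotted arc $\alpha$. The untwisted quotient
\[
H=B_0/\epsilon
\]
is a handlebody, with one handle disk $f\cap B_0$ for each northern face $f$. Let $\delta\subset\bd H$ be the union of the boundaries of these disks, directed like the northern faces. We view $\bd H$ from outside $H$. A traveler on $\delta$ then has the northern side on the left and the southern side on the right.

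Each edge of $\Gamma$ has a \emph{cross-section}, a half-disk that cuts across $U$ at the middle of the edge and meets $B_0$ in an arc. The arcs belonging to a cycle $c$ close up into a simple closed curve $\gamma_c\subset\bd H$, which crosses $\delta$ in $|c|$ points. Let $t_c$ be the right Dehn twist about $\gamma_c$: the image of an arc crossing $\gamma_c$ turns right, goes once around $\gamma_c$, and continues. These twists have disjoint supports, which miss $\bd\alpha$. Put
\[
\tau=\prod_c t_c^{\,m(c)}.
\]
We recall the standard way to draw $\tau(\delta)$.

\begin{lemma}\label{lem-smooth}
Take $|c|\,|m(c)|$ parallel copies of each $\gamma_c$. Smooth their crossings with $\delta$ so that a traveler arriving along $\delta$ turns right if $m(c)>0$ and left if $m(c)<0$. The result is $\tau(\delta)$, up to an isotopy supported near the curves $\gamma_c$.
\end{lemma}

\begin{proof}
An annulus about $\gamma_c$ meets $\delta$ in $|c|$ spanning arcs, which we space evenly. Smoothing replaces each by a staircase of $|c|\,|m(c)|$ steps, and each step goes $1/|c|$ of the way around. So the staircase has the same ends as the arc and winds $|m(c)|$ times around the annulus in the required direction.
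\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
\draw[thick,->] (0.3,0)--(5.7,0) node[right] {$\delta$};
\foreach \x in {1,...,5}{
  \draw[thick] (\x,-1)--(\x,1);
  \node[above] at (\x,1) {$s_{\x}$};
  \node[below] at (\x,-1) {$s'_{\x}$};}
\begin{scope}[xshift=7cm]
\draw[thick,rounded corners=7pt] (0.3,0)--(1,0)--(1,-1);
\draw[thick,rounded corners=7pt] (1,1)--(1,0)--(2,0)--(2,-1);
\draw[thick,rounded corners=7pt] (2,1)--(2,0)--(3,0)--(3,1);
\draw[thick,rounded corners=7pt] (3,-1)--(3,0)--(4,0)--(4,1);
\draw[thick,rounded corners=7pt] (4,-1)--(4,0)--(5,0)--(5,-1);
\draw[thick,rounded corners=7pt] (5,1)--(5,0)--(5.7,0);
\foreach \x in {1,...,5}{
  \node[above] at (\x,1) {$s_{\x}$};
  \node[below] at (\x,-1) {$s'_{\x}$};}
\end{scope}
\end{tikzpicture}
\caption{Smoothing, for the signs $+,+,-,-,+$. All four lines of \eqref{eq-rule} appear. The arcs that turn back correspond to stickers.}
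\label{fig-smooth}
\end{figure}

\begin{lemma}\label{lem-double}
The pair $(M,K)$ is obtained from two copies of $(H,\alpha)$ by attaching each boundary point $q$ of the second copy to the point $\tau(q)$ of the first.
\end{lemma}

\begin{proof}
Collapsing edges of the longitude, subdividing, and inserting stickers all take place within $U$, which remains a regular neighborhood of the graph. On each disk $f\cap B_0$, the gluing differs from $\epsilon$ only by the slide, which is an isotopy. So the image of $(B_0,\alpha)$ in $M$ is a copy of $(H,\alpha)$. Let $V$ be the image of $U$. We must extend $\tau$ to a homeomorphism $(H,\alpha)\to(V,K\cap V)$.

As in any orientation-reversing face-pairing, the cross-sections of the subedges and stickers fit together into disks in $V$, one for each edge of $M$. Let $\beta\subset\bd H$ be the union of their boundaries. The cross-sections cut $U$ into cones from the vertices of the graph. Hence the disks cut $V$ into cones, one for each vertex of $M$. The bases of these cones are found by cutting $\bd H$ along $\beta$ and capping off with disks. The set $K\cap V$ consists of the two cone lines that end at $\bd\alpha$.

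We now identify $\beta$. Away from $\delta$ it has one arc for each subedge, so there it agrees with the parallel copies of Lemma~\ref{lem-smooth}. Consider an annulus about the component of $\delta$ belonging to $f$. Arcs from $s_1,\dots,s_n$ enter it on the left, and arcs from $s'_1,\dots,s'_n$ enter it on the right. The arc of a sticker lies in the annulus and joins the arcs of the two subedges glued to that sticker. Thus, by \eqref{eq-rule}, the corner between $s_p$ and $s_{p+1}$ contributes a single connecting arc, which runs along $\delta$ past that corner. This arc
\begin{itemize}
\item starts at $s_p$ if $s_p$ is positive, and at $s'_p$ if $s_p$ is negative;
\item ends at $s'_{p+1}$ if $s_{p+1}$ is positive, and at $s_{p+1}$ if $s_{p+1}$ is negative.
\end{itemize}
In either direction, then, it leaves $\delta$ by a right turn at a positive subedge and by a left turn at a negative one; see Figure~\ref{fig-smooth}. By Lemma~\ref{lem-smooth}, after an isotopy fixing $\bd\alpha$ we have $\beta=\tau(\delta)$.

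Since $\bd H\smallsetminus\delta$ is connected and planar, so is $\bd H\smallsetminus\beta$. There is therefore just one cone, and its base is a sphere. Extend $\tau$ so as to take the handle disks of $H$ to the disks bounded by $\beta$. Cut along these disks, both $(H,\alpha)$ and $(V,K\cap V)$ are cones on a sphere with two marked points. Coning completes the extension.
\end{proof}

\subsection{The handlebody as a half-space with tunnels}

Use coordinates $(x,y,z)$ on $\Sth=\mathbb R^3\cup\{\infty\}$, and let $Q$ be the ball $\{z\ge0\}\cup\{\infty\}$. Choose numbers
\[
1<u_k<r_k<u_{k-1}<r_{k-1}<\dots<u_0<r_0<R.
\]
All radii below are measured from the origin. Let $C_i$ be the circle of radius $r_i$ in the plane $x=0$. Let $K_0$ be the boundary of the rectangle $|x|\le1$, $|z|\le R$ in the plane $y=0$.

\begin{lemma}\label{lem-tunnels}
The handlebody $H$ can be identified, preserving orientation, with the complement in $Q$ of thin tunnels about the semicircles $C_i\cap Q$, in such a way that:
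\begin{enumerate}
\item $\alpha=K_0\cap Q$;
\item the curve $\gamma_c$ for $\mu_i$ is the circle of radius $u_i$ in the plane $z=0$;
\item the curve $\gamma_c$ for $\lambda_i$ is a meridian on the wall of the $i$-th tunnel.
\end{enumerate}
\end{lemma}

\begin{proof}
At first remove from $B$ only the part of $U$ along the longitude. This cuts a groove from $N$ to $S$ and leaves a ball $B_1$. Its boundary consists of three disks: the wall of the groove, and the remnants of the two hemispheres, which meet along $\lambda_0$. The northern remnant is crossed by nested arcs of $\lambda_1,\dots,\lambda_k$. The cross-sections of $\mu_0,\dots,\mu_k$ cross the wall in arcs nested about the northern end of $\alpha$. The southern half is the mirror image.

Next cut $Q$ open along the half-disk of radius $r_0$ in the plane $x=0$. This gives a ball $Q_1$. Its boundary also consists of three disks: the sphere $\bd Q$ slit along a segment, and the two sides of the half-disk, which meet along $C_0\cap Q$. The side facing $x>0$ is crossed by the semicircles of radii $r_1,\dots,r_k$. The half $x>0$ of $\bd Q$ is crossed by the semicircles of radii $u_0,\dots,u_k$, which are nested about the end $(1,0,0)$ of $K_0\cap Q$. The half $x<0$ is the mirror image.

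The radii $r_0,u_0,r_1,u_1,\dots$ occur in the same order as $\lambda_0,\mu_0,\lambda_1,\mu_1,\dots$. So some homeomorphism $\bd B_1\to\bd Q_1$ matches the two patterns and turns $\epsilon$ into reflection in the plane $x=0$. The arc $K_0\cap Q$ is unknotted in $Q_1$, because the slit upper half of the rectangle is a disk between it and $\bd Q_1$. The arc $\alpha$ is unknotted in $B_1$. Hence the homeomorphism extends to the balls and takes $\alpha$ to $K_0\cap Q$. Composing with $y\mapsto-y$ if necessary, we make it preserve orientation.

Gluing by $\epsilon$ now closes the cut and restores $Q$. Removing the rest of $U$ drills the tunnels, and the cross-sections of the latitudinal edges become their meridian disks.
\end{proof}

\section{Two-bridge knots}\label{sec-twobridge}

\subsection{Tangles and twists}

We use two standard facts. In both, a negative number of twists means twists of the opposite hand.

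The first is the rule for computing the invariant of a rational tangle \cite{Con70,KL04}. The tangle of two vertical strands is $T(\infty)$. Giving the two right-hand ends of $T(w)$ a total of $n$ right-handed half twists, or the two lower ends $n$ left-handed half twists, produces
\begin{equation}\label{eq-tangle}
T(n+w)\qquad\text{or}\qquad T\Bigl(\frac{1}{n+1/w}\Bigr),
\end{equation}
respectively. The hands differ because a crossing that is right-handed as a horizontal twist is left-handed as a vertical twist. The numerator closure joins the two upper ends to each other and the two lower ends to each other. (With the opposite sign convention all tangles are mirrored, and one composes the homeomorphism below with a reflection.)

The second is the simplest Rolfsen twist \cite[Section~9H]{Rol76}. Suppose that a surgery curve has coefficient $-\ell$, where $\ell=\pm1$, and bounds a disk that misses the other surgery curves. Then the curve may be erased, provided that the strands through the disk are given $\ell$ right-handed full twists.

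\subsection{Identifying the manifold and the knot}

\begin{theorem}\label{thm-main}
There is a homeomorphism from $M(\epsilon,m)$ to $\Sth$ that carries $K$ to the numerator closure of the rational tangle $T(a/b)$, where $a/b$ is the continued fraction $[2\ell_0,2m_0,\dots,2\ell_k,2m_k]$.
\end{theorem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.42]
\draw[gray] (-6.5,0)--(6.5,0);
\node[right] at (6.5,0) {$z=0$};
\draw[very thick] (-1,-6) rectangle (1,6);
\foreach \x in {2,4}{\draw (-\x,0) arc (180:360:\x);}
\foreach \x in {3,5}{
  \draw[dashed] (0,-\x) arc (-90:90:\x);
  \draw[fill=white] (0,\x) circle (0.25);
  \draw[fill=white] (0,-\x) circle (0.25);}
\node[above] at (-2,0) {$m_1$};
\node[above] at (-4,0) {$m_0$};
\node at (2.65,2.65) {$\ell_1$};
\node at (4.1,4.1) {$\ell_0$};
\node[left] at (-1,5) {$K_0$};
\end{tikzpicture}
\caption{The plane $y=0$ when $k=1$. The small circles are sections of the tunnels. The multiplier $m_i$ twists the strands through a lower hemisphere (solid), and $\ell_i$ twists the strands through a right-hand hemisphere (dashed).}
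\label{fig-shells}
\end{figure}

\begin{proof}
Place $H$ as in Lemma~\ref{lem-tunnels}, and let $\sigma$ be reflection in the plane $z=0$. Then $H\cup\sigma(H)$ is the exterior of $C_0\cup\dots\cup C_k$, and $\alpha\cup\sigma(\alpha)=K_0$. Each sphere of radius between $1$ and $R$ meets $K_0$ in four points, one in each quadrant of the plane $y=0$; see Figure~\ref{fig-shells}. By Lemma~\ref{lem-double}, we obtain $(M,K)$ from $H$ and $\sigma(H)$ by attaching $\sigma(q)$ to $\tau(q)$ for every $q\in\bd H$. We do this first on the plane and then on the tunnel walls.

\smallskip
\emph{The plane.} Seen from below, $\tau$ turns the circle of radius $\rho$ clockwise through an angle $\theta(\rho)$. This angle changes by $2\pi m_i$ as $\rho$ increases through a short interval about $u_i$, and elsewhere it is a multiple of $2\pi$. For every $\rho$, turn the whole lower hemisphere of radius $\rho$ about the $z$-axis through the same angle. This is a homeomorphism of $\sigma(H)$ that fixes the tunnel walls, and after we apply it the attachment along the plane is the identity. Near radius $u_i$, the two lower strands of $K_0$ now turn clockwise as they approach the viewer below. So they have acquired $m_i$ left-handed full twists.

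\smallskip
\emph{The tunnels.} Let $W$ be the wall of the $i$-th tunnel. The annuli $W$ and $\sigma(W)$ make up the boundary torus about $C_i$. Gluing them together is equivalent to inserting a thickened annulus between them, which is a Dehn filling. If $e$ is a spanning arc of $W$, then $\sigma(e)\cup\tau(e)$ bounds a meridian disk of the filling. Take $e$ in the plane $x=0$, so that $\sigma(e)\cup e$ has linking number $0$ with $C_i$. The arc $\tau(e)$ winds $\ell_i$ times around the tunnel. It veers right as seen from inside the tunnel, hence left as seen from outside, so these turns are left-handed. The filling is therefore surgery on $C_i$ with coefficient $-\ell_i$.

The circle $C_i$ bounds the hemisphere $x\ge0$ of radius $r_i$. These disks miss one another and the twists already made. Since $\ell_i=\pm1$, we may erase all the $C_i$ at once, giving the two right-hand strands $\ell_i$ right-handed full twists near radius $r_i$. No surgery curves remain, so $M$ is $\Sth$.

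\smallskip
\emph{The knot.} A ball of radius slightly more than $1$ contains the tangle $T(\infty)$. Moving outward, we meet $2m_k$ left-handed half twists of the lower ends, then $2\ell_k$ right-handed half twists of the right-hand ends, and so on, finishing with $2m_0$ and $2\ell_0$. By \eqref{eq-tangle}, passing the radii $u_i$ and $r_i$ changes the invariant by
\[
w\longmapsto 2\ell_i+\cfrac{1}{2m_i+\cfrac1w}\,.
\]
Thus a ball of radius slightly more than $r_0$ contains $T(a/b)$. Outside this ball, the top of the rectangle joins the upper ends and the bottom joins the lower ends. This is the numerator closure.
\end{proof}

\begin{example}
The pairings of Example~\ref{ex-trefoil} have one tunnel and two shells. For $\ell_0=1$ the fraction is $5/2$, and $K$ is the figure-eight knot. For $\ell_0=-1$ it is $-3/2$, and $K$ is a trefoil.
\end{example}

\begin{remark}\label{rem-lens}
The hypothesis $\ell_i=\pm1$ was used only to erase the circles $C_i$. For arbitrary nonzero $\ell_i$, the proof presents $M$ as surgery on a trivial link with coefficients $-\ell_0,\dots,-\ell_k$. So $M$ is a connected sum of lens spaces of orders $|\ell_i|$, and it is $\Sth$ only when every $\ell_i$ is $\pm1$.
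\end{remark}

\section{History}\label{sec-history}

\subsection{Twisted face-pairings}
Cannon, Floyd, and Parry introduced twisted face-pairings in \cite{CFP1,CFP2} and allowed negative multipliers in \cite{CFP4}. The description of their Heegaard diagrams by Dehn twists is also due to them. Apart from the arc, Lemma~\ref{lem-double} is a special case of \cite[Theorem~4.2]{CFP4}, which extends a result of \cite{CFP3}. They first show that the quotient is a manifold and then decompose its Heegaard surface into edge cycle cylinders. Here both steps are replaced by the smoothing picture of a Dehn twist, which is classical; see \cite[Section~3.1]{FM12}. Lens spaces are obtained from reflection face-pairings in \cite{CFP4}, and a case of Remark~\ref{rem-lens} with two summands is among the examples of \cite{CFP3}.

\subsection{The axis}
Theorem~\ref{thm-main}, and the idea of following the axis through the quotient, belong to \cite{CFLPP}, which grew in part from Lambert's dissertation. Our treatment of $K\cap V$ as a cone follows \cite[Section~3.4]{CFLPP}. That paper embeds $H$ with one handle for each face pair, so the curve of each latitude other than the equator runs over two handles and the surgery curves form a chain. Our simplification comes from Lemma~\ref{lem-tunnels}, which gives each latitude its own tunnel, and from doubling in the boundary plane.

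\subsection{Two-bridge knots}
The calculus of rational tangles is Conway's \cite{Con70}; Kauffman and Lambropoulou \cite{KL04} give an elementary account. Minkus \cite{Min82} gave earlier polyhedral descriptions of the branched cyclic covers of two-bridge knots. Mulazzani and Vesnin \cite{MV02} describe the same covers by surgery. In doing so they obtain two-bridge knots with even Conway parameters by surgery on a trivial link, which is close in spirit to our last step.

\end{document}
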